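\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Elementary solutions of cosmology with a stiff matter era and radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Friedmann equation for a flat universe made of stiff matter, dust matter and dark energy has a known elementary solution, in which radiation is neglected. We restore radiation and spatial curvature, and allow both signs for the stiff energy density and for the cosmological constant. In flat space we find all the cases in which the time is an elementary function of the scale factor. There are exactly four, and none contains all four components. The scale factor is an elementary function of the time only when radiation is absent. In curved space the answer is different. We construct infinitely many elementary solutions with stiff matter, radiation, curvature and dark energy, indexed by a rational number, and prove that they exhaust the nondegenerate elementary cases without dust. They include singular, bouncing and cyclic universes. We also give an elementary solution with all five components. Finally, we settle the nondegenerate problem for any number of non-phantom fluids with positive densities and rational equations of state, in the presence of a positive cosmological constant.
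\end{abstract}

\maketitle

\section{Introduction}

Zel'dovich \cite{zeldovich} proposed that the early universe was filled with cold baryons whose pressure equals their energy density. Such stiff matter dilutes as $a^{-6}$, where $a$ is the scale factor, so it would have dominated before radiation did. Chavanis \cite{chavanis} obtained $a(t)$ in elementary form for a flat universe containing stiff matter, dust matter and a cosmological constant, including the case of a negative stiff density (anti-stiff matter). That solution omits radiation, which Ref.~\cite{chavanis} combines with only one other component at a time.

For two components, Chebyshev's theorem on binomial integrals decides when the Friedmann equation has an elementary integral \cite{mcintosh,cgly}. Without stiff matter, the model with radiation, dust, curvature and dark energy is solved by elliptic functions \cite{coquereaux}. The known elementary multi-fluid solutions are reviewed in Ref.~\cite{faraoni}. When stiff matter, radiation and dark energy are all present, the time is in general an integral on a curve of genus two. The genus does not settle the question, since the integral of Ref.~\cite{chavanis} also lives on a curve of genus two. Elementary cases are governed by Abel's equation \cite{abel,bg}. Masser and Zannier \cite{mz} proved finiteness theorems for them in one-parameter families, but these theorems do not list the elementary members.

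We determine all the elementary cases of the flat model (Theorem 2). We then show that curvature produces infinitely many elementary solutions in which stiff matter, radiation and dark energy coexist (Theorem 3). In flat space such a model never has an elementary $a(t)$. We also extend the criterion of Refs.~\cite{mcintosh,cgly}, for a positive cosmological constant, to any number of fluids with positive densities (Theorem 4).

Several tools are borrowed. The period criterion for Abel's equation is explained in Ref.~\cite{bg}, and its relation to plane trees is due to Pakovitch \cite{pakovitch}. The use of $2$-adic estimates to exclude simultaneous torsion follows Stoll and Mavraki \cite{stoll}. It is classical that a vanishing discriminant can give elementary cosmologies \cite{dabrowski}.

The paper is organized as follows. Section \ref{sec:fried} sets up the problem. Section \ref{sec:simple} treats the case where the Friedmann polynomial has simple roots. Sections \ref{sec:flat} and \ref{sec:curved} deal with flat and curved universes. Appendix \ref{app:fluids} considers an arbitrary number of fluids, and Appendix \ref{app:double} disposes of one degenerate family.

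\section{The Friedmann equation with stiff matter, radiation and curvature}
\label{sec:fried}

\subsection{The time integral}

Let $x=a/a_0$, and let $\Omega_s$, $\Omega_{rad}$, $\Omega_m$, $\Omega_k$, $\Omega_\Lambda$ be the present density parameters of stiff matter, radiation, dust, curvature and dark energy. An open universe has $\Omega_k>0$. The Friedmann equation gives
\begin{equation}
H_0t=\int\frac{x^2\,dx}{\sqrt{W(x)}},\qquad
W=\Omega_\Lambda x^6+\Omega_kx^4+\Omega_mx^3+\Omega_{rad}x^2+\Omega_s .
\label{time}
\end{equation}
The coefficients are real and $\Omega_s\neq0$. A function is elementary if it is built from algebraic functions, exponentials and logarithms in finitely many steps. We call the model \emph{integrable} if the integral (\ref{time}) is elementary.

When $\Omega_\Lambda\neq0$ we divide $W$ by $\Omega_\Lambda$ and write
\begin{equation}
\omega=\frac{x^2\,dx}{y},\qquad y^2=F(x)=x^6+\kappa x^4+mx^3+rx^2+s,
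\label{monic}
\end{equation}
so that $\omega=\sqrt{\Omega_\Lambda}\,H_0\,dt$. When $\Omega_\Lambda=0$ we take $y^2=W$. Integrability is unaffected by a rescaling of $x$, real or complex. In particular, the sign of $m$ is irrelevant.

\subsection{General results on elementary integrals}
\label{sec:general}

By Liouville's theorem \cite{rosenlicht}, the model is integrable if and only if
\begin{equation}
\omega=dv+\sum_ic_i\frac{df_i}{f_i},
\end{equation}
where the $c_i$ are constants and $v,f_i$ are rational functions on the compact curve defined by $y$. This always holds in genus zero. After regrouping, we may take the $c_i$ to be linearly independent over $\mathbb Q$ and to include, up to a factor $1/n$, a given basis of the $\mathbb Q$-span of the residues. The $f_i$ attached to the remaining $c_i$ have no zeros or poles, and are therefore constant. This gives three facts about an integrable model.
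\begin{itemize}
\item[(L1)] If the divisor of residues is $D_1+\rho D_2$, with $D_1,D_2$ integral and $\rho$ irrational, then $D_1$ and $D_2$ are torsion classes. If the residues are rational, some nonzero multiple of the divisor of residues is principal.
\item[(L2)] If the residues are rational and all poles are simple, then $\omega=df/(nf)$ for some positive integer $n$.
\item[(L3)] If there are no residues, then $\omega=dv$.
\end{itemize}

For the inverse function $a(t)$ we use a theorem of Noordman, van der Put and Top \cite[Sec.~7]{npt}. Suppose that a nonconstant solution lies in an iterated Picard--Vessiot extension of $\mathbb C(t)$, which means that it is obtained by solving finitely many linear differential equations in succession. This includes all elementary functions. Then $\omega$ is exact, or has the form $c\,df/f$, or is the pullback of a holomorphic form on an elliptic curve. The last case does not occur here, because $\omega$ has a pole at infinity.

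\section{The case $\Omega_\Lambda\neq0$ with simple roots}
\label{sec:simple}

\textbf{Theorem 1.} \emph{Assume that $\Omega_s\Omega_\Lambda\ne0$, that $W$ has no repeated root, and that $\Omega_k\Omega_{rad}\geq0$. Assume also that $\Omega_m\neq0$, or $\Omega_s/\Omega_\Lambda>0$, or $\Omega_k\Omega_{rad}=0$. Then the model is integrable if and only if $\Omega_k=\Omega_{rad}=0$.}

\medskip
Sufficiency is the solution of Ref.~\cite{chavanis}. For the converse, suppose that the model is integrable and that $\kappa r\geq0$ with $(\kappa,r)\neq(0,0)$. We derive a contradiction.

The only poles of $\omega$ are simple, with residues $\mp1$, at the points $\infty_\pm$ where $y\sim\pm x^3$. By (L2), $\omega=df/(nf)$. Since $\omega$ is odd in $y$, we can normalize $f$ so that
\begin{equation}
f(x,y)\,f(x,-y)=1 .
\label{norm}
\end{equation}
The function $U=n^{-1}\ln|f|$ is single valued and satisfies $dU=\mathrm{Re}\,\omega$. It vanishes at the roots of $F$, and
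\begin{equation}
U=\pm(\ln|x|+C)+o(1)\quad\text{near }\infty_\pm ,
\label{asym}
\end{equation}
with a constant $C$ that does not depend on the direction of approach. It follows that $F$ cannot be positive between two consecutive real roots. On such an interval, $U$ would be strictly monotonic and would vanish at both ends.

\subsection{The case $\Omega_s/\Omega_\Lambda>0$}
\label{sec:spos}

Here $s>0$. If $\kappa,r\geq0$, we take $m\geq0$ and apply Theorem 4 of Appendix \ref{app:fluids}, whose proof is independent of this section. It allows only the terms $x^6$, $x^3$ and $1$ in $F$, which is a contradiction.

Now let $\kappa,r\leq0$. Since $F(0)>0$, the polynomial $F$ cannot have roots on both real half-axes. Changing the sign of $x$ if necessary, we may assume $F>0$ on $[0,\infty)$. Put $\zeta=e^{2\pi i/3}$. For $z>0$,
\begin{equation}
\mathrm{Re}\,F(\zeta z)=F(z)-\tfrac32(\kappa z^4+rz^2)>F(z)>0 .
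\label{ray}
\end{equation}
With the principal square root, the two rays $x=z$ and $x=\zeta z$ therefore both lead from the point $(0,\sqrt s)$ to $\infty_+$. Equation (\ref{asym}) gives
\begin{equation}
\int_0^\infty z^2\left[\frac1{\sqrt{F(z)}}-\mathrm{Re}\,\frac1{\sqrt{F(\zeta z)}}\right]dz=0 .
\end{equation}
This is impossible, because Eq.~(\ref{ray}) makes the integrand strictly positive.

\subsection{The case $\Omega_s/\Omega_\Lambda<0$}

Here $s<0$. If $m=0$, the hypotheses give $\kappa r=0$. The substitution $x\to ix$ changes $(\kappa,r,s)$ into $(-\kappa,r,-s)$, and Sec.~\ref{sec:spos} applies. We may therefore take $m>0$.

The polynomial $F$ has exactly two real roots, one of each sign, since otherwise it would be positive between two consecutive roots. Write $G_\pm(z)=F(\pm z)$, and let $e_\pm$ be the positive root of $G_\pm$. By Eq.~(\ref{asym}),
\begin{equation}
T_\pm(R)\equiv\int_{e_\pm}^R\frac{z^2\,dz}{\sqrt{G_\pm(z)}}=\ln R+C+o(1)\qquad(R\to\infty).
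\end{equation}
For $h>0$, let $p(h)$ and $q(h)$ be the largest roots of $G_+=h$ and $G_-=h$. Since $G_+>G_-$ for $z>0$, we have $q>p$. Also $q/p\to1$ as $h\to\infty$, so that
\begin{equation}
T_-(q(h))-T_+(p(h))\to0 .
\label{limit}
\end{equation}
The equality $G_+(p)=G_-(q)$ can be written as
\begin{equation}
q^3-p^3-m=-(q-p)\,\frac{\kappa(p^2+q^2)+r}{p^2-pq+q^2}.
\end{equation}
Using $G_\pm'(z)/z^2=6z^3+4\kappa z\pm3m+2r/z$, we obtain
\begin{equation}
\frac{G_-'(q)}{q^2}-\frac{G_+'(p)}{p^2}
=-\frac{2(q-p)(p+q)^2(\kappa pq+r)}{pq\,(p^2-pq+q^2)} .
\label{slopes}
\end{equation}
We now take the level $h$ as integration variable:
\begin{equation}
T_+(p(h))\geq\int_0^h\frac{p^2\,dh'}{G_+'(p)\sqrt{h'}},\qquad
T_-(q(h))\geq\int_0^h\frac{q^2\,dh'}{G_-'(q)\sqrt{h'}} .
\label{levels}
\end{equation}
The derivatives in the denominators are positive except at finitely many levels. Equality holds when the corresponding $G_\pm$ is increasing wherever it is positive.

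If $\kappa,r\geq0$, then $G_+$ is increasing and the first relation in (\ref{levels}) is an equality. By Eq.~(\ref{slopes}), the second integrand is strictly larger than the first. Hence $T_--T_+$ stays above a positive constant for $h\geq1$. If $\kappa,r\leq0$, then $G_-/z^6$ is increasing, the second relation is an equality, and the first integrand is strictly larger. Hence $T_+-T_-$ stays above a positive constant. Both conclusions contradict Eq.~(\ref{limit}), and Theorem 1 is proved.

\section{The case $\Omega_k=0$}
\label{sec:flat}

In flat space we make no assumption on the roots or on the signs.

\medskip
\textbf{Theorem 2.} \emph{A flat universe with $\Omega_s\neq0$ is integrable if and only if one of the following holds:}
\begin{itemize}
\item[(a)] $\Omega_{rad}=0$;
\item[(b)] $\Omega_m=\Omega_\Lambda=0$;
\item[(c)] $\Omega_\Lambda=0$ \emph{and} $4\Omega_{rad}^3+27\Omega_m^2\Omega_s=0$;
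\item[(d)] $\Omega_m=0$ \emph{and} $4\Omega_{rad}^3+27\Omega_\Lambda\Omega_s^2=0$.
\end{itemize}
\emph{A nonconstant scale factor $a(t)$ is elementary in case (a). If $\Omega_{rad}\neq0$, it lies in no iterated Picard--Vessiot extension of $\mathbb C(t)$.}

\medskip
Cases (a) and (b) are solved in Ref.~\cite{chavanis}. From now on $\Omega_{rad}\neq0$.

\subsection{Stiff matter, radiation and dust matter}

Let $\Omega_\Lambda=0$ and $\Omega_m\neq0$. If the cubic $W$ has simple roots, the curve is elliptic and $\omega$ has a single pole, of order four. By (L3), integrability requires $\omega=dv$, where $v$ has a single pole of order three. Thus $v$ is a linear combination of $1$, $x$ and $y$. This forces $W'\propto x^2$, contrary to $\Omega_{rad}\ne0$.

A repeated root occurs precisely in case (c). The genus is then zero and $W=\Omega_m(x-b)(x+2b)^2$, with $b=\Omega_{rad}/(3\Omega_m)$. For positive dust and radiation densities we get
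\begin{equation}
\sqrt{\Omega_m}\,H_0t=\frac23(x-4b)\sqrt{x-b}+\frac{8b^{3/2}}{\sqrt3}\arctan\sqrt{\frac{x-b}{3b}} .
\end{equation}
The stiff density is negative. The universe bounces at $x=b$ and is dominated by dust at late times.

\subsection{Stiff matter, radiation, dust matter and dark energy}

Let $\Omega_\Lambda\neq0$, and write $F=D^2F_0$ with $D$ monic and $F_0$ free of repeated roots. The case $\deg D=0$ is not integrable by Theorem 1. The case $\deg D=1$ is not integrable by Appendix \ref{app:double}.

If $\deg D\geq2$, the genus is zero and the model is integrable. We can then write, with complex coefficients,
\begin{equation}
F=(x^2+bx+c)^2(x^2+dx+e),\qquad c\neq0 .
\end{equation}
The coefficients of $x^5$, $x^4$ and $x$ must vanish. This gives $d=-2b$, $e=3b^2-2c$ and $b(e-c)=0$. If $e=c$, then $F=(x^3-b^3)^2$ and $r=0$, which we have excluded. Hence $b=0$ and $F=(x^2+c)^2(x^2-2c)$. This is case (d).

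\subsection{Stiff matter, radiation and anti-dark energy}

In case (d), a positive radiation density requires $\Omega_\Lambda<0$. An evolving universe exists for $c>0$, with $\Omega_{rad}=3|\Omega_\Lambda|c^2$ and $\Omega_s=2|\Omega_\Lambda|c^3$. Its expanding phase is given by
\begin{equation}
x=\sqrt{2c}\,\sin\varphi,\qquad
\sqrt{|\Omega_\Lambda|}\,H_0t=\varphi-\frac1{\sqrt3}\arctan(\sqrt3\tan\varphi),
\end{equation}
for $0\le\varphi\le\pi/2$. It starts from a singularity and recollapses at $\sqrt{|\Omega_\Lambda|}H_0t=\pi(1-1/\sqrt3)$.

\subsection{The scale factor as a function of time}

By Sec.~\ref{sec:general}, it remains to check that $\omega$ is neither exact nor of the form $c\,df/f$ when $\Omega_{rad}\ne0$. This is clear in the non-integrable cases. In cases (b) and (c), $\omega$ has both a multiple pole and nonzero residues. In case (d), its residues are $\pm1$ and $\pm1/(2\sqrt3)$, which are incommensurable. This completes the proof of Theorem 2.

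\section{The case $\Omega_k\neq0$}
\label{sec:curved}

By Theorem 1, an open universe with stiff matter, dust, dark energy and $\Omega_{rad}\geq0$ is not integrable when $W$ has simple roots. We now show that integrable models appear when the dust is removed or when roots coincide.

\subsection{Stiff matter, radiation, curvature and dark energy}

Let $m=0$ and $F(x)=\Phi(x^2)$, where $\Phi(u)=u^3+\kappa u^2+ru+s$. With $u=x^2$ we have $\omega=\frac12\sqrt{u/\Phi}\,du$.

We use the following form of the Riemann existence theorem \cite[Sec.~2.2]{lz}. Every plane tree with $N$ edges is isomorphic to $S^{-1}([-1,1])$ for a polynomial $S$ of degree $N$ whose critical values lie in $\{-1,1\}$. The vertices are the points where $S=\pm1$, and their valencies are the corresponding multiplicities. This Shabat polynomial is unique up to sign and an affine change of variable. Conversely, every such polynomial defines a plane tree.

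For positive integers $j$ and $k$, take the tree formed by three paths of $j$, $k$ and $k$ edges issuing from a common center. Then $N=j+2k$. We place the center at $u=0$. The tree is its own mirror image, so by uniqueness we can rotate $u$ to make $S$ real, with the path of length $j$ lying along an interval $[0,u_0]$. Let $\Phi_\ell$ be the monic cubic whose roots are the three endpoints, where
\begin{equation}
\ell=\frac{j}{j+2k}.
\end{equation}
Multiplying $j$ and $k$ by an integer $d$ replaces $S$ by $\pm T_d\circ S$, where $T_d$ is the Chebyshev polynomial, and does not move the endpoints. Up to the scale of $u$, the cubic $\Phi_\ell$ therefore depends only on $\ell$, which runs over all rational numbers in $(0,1)$.

\medskip
\textbf{Theorem 3.} \emph{Assume that $\Omega_m=0$, $\Omega_s\Omega_\Lambda\neq0$, and that $W$ has no repeated root. The model is integrable if and only if $F(x)=b^3\Phi_\ell(x^2/b)$ for a rational $\ell\in(0,1)$ and a real $b\neq0$. The number $\ell$ is unique. With a suitable origin of time, the scale factor obeys}
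\begin{equation}
S(x^2/b)=\pm\cosh\left(2N\sqrt{\Omega_\Lambda}\,H_0t\right),
\label{shabat}
\end{equation}
\emph{so that $a(t)$ is elementary. The coefficients $\kappa$ and $r$ of $\Phi_\ell$ are both positive for $\ell<1/3$, both zero for $\ell=1/3$, and both negative for $\ell>1/3$.}

\medskip
We first prove sufficiency. Let $A$ be the leading coefficient of $S$, and let $R$ be the monic polynomial whose roots are the $N-3$ vertices of valency two. Counting multiplicities gives $S^2-1=A^2u^3\Phi_\ell R^2$ and $S'=NAu^2R$. Hence, with $\Phi=\Phi_\ell$,
\begin{equation}
\Phi\,S'^2=N^2u\,(S^2-1).
\label{pell}
\end{equation}
This says that $dS/\sqrt{S^2-1}=\pm2N\omega$, and Eq.~(\ref{shabat}) follows.

Conversely, suppose that the model is integrable, and take $f$ as in Eq.~(\ref{norm}). For a given $n$ it is unique up to sign. Both complex conjugation and the map $(x,y)\to(-x,-y)$ preserve $\omega$, so they preserve $f^2$. The function $S=(f^2+f^{-2})/2$ is even in $y$ and has poles only at infinity. It is therefore a real polynomial in $u=x^2$, of degree $N=n$, and it satisfies Eq.~(\ref{pell}).

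We compare orders of vanishing in Eq.~(\ref{pell}). The polynomial $S^2-1$ has a triple zero at $u=0$ and simple zeros at the three roots of $\Phi$. All its other zeros are double, and $S$ has no other critical points. Thus $S$ is a Shabat polynomial whose tree consists of three paths issuing from $0$. Complex conjugation reverses the cyclic order of these paths, so it fixes one and exchanges the other two. Their lengths are therefore $j,k,k$, and $\Phi$ is a real rescaling of $\Phi_\ell$.

Along the real path, $\arccos S$ changes by $\pi$ on each of the $j$ edges. Equation (\ref{pell}) then gives
\begin{equation}
\ell=\frac1\pi\int_0^{u_0}\sqrt{\frac{u}{-\Phi_\ell(u)}}\,du .
\label{ell}
\end{equation}
The integral is invariant under rescaling, which proves that $\ell$ is unique.

It remains to find the signs. The only real root of $\Phi_\ell$ is $u_0>0$, so $s<0$. Applying Theorem 1 after $x\to ix$ shows that either $\kappa=r=0$ or $\kappa r>0$. Now
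\begin{equation}
-\Phi_\ell(u)=(u_0^3-u^3)+\kappa(u_0^2-u^2)+r(u_0-u).
\end{equation}
The integral (\ref{ell}) equals $1/3$ when $\kappa=r=0$. It is smaller when $\kappa,r>0$ and larger when $\kappa,r<0$. This completes the proof.

\medskip
Every $\ell\neq1/3$ gives a universe with positive radiation density, provided that $\Omega_\Lambda$ has the sign of $r$. There are three infinite families:
\begin{itemize}
\item[(i)] $\ell<1/3$, $b<0$: a closed universe with $\Omega_s>0$ and $\Omega_\Lambda>0$, which expands forever from a singularity.
\item[(ii)] $\ell<1/3$, $b>0$: an open universe with $\Omega_s<0$ and $\Omega_\Lambda>0$, which bounces at $x^2=bu_0$.
\item[(iii)] $\ell>1/3$, $b>0$: an open universe with $\Omega_s>0$ and $\Omega_\Lambda<0$, which is singular and cyclic. By Eq.~(\ref{ell}), one cycle lasts $\pi\ell/(\sqrt{|\Omega_\Lambda|}H_0)$.
\end{itemize}
The value $\ell=1/3$ gives the flat solutions with stiff matter and dark energy of Ref.~\cite{chavanis}.

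\subsection{Two explicit examples}

For $(j,k)=(1,2)$ we have $\Phi_{1/5}=(u-3)(u^2+5u+40)$ and $S+1=u^3(u^2+5u+40)/864$. Indeed, $S-1=(u-3)(u^2+4u+24)^2/864$. The densities are
\begin{equation}
\Omega_k=2b\,\Omega_\Lambda,\qquad\Omega_{rad}=25b^2\Omega_\Lambda,\qquad\Omega_s=-120b^3\Omega_\Lambda ,
\end{equation}
with $\Omega_\Lambda>0$, and the solution is
\begin{equation}
x^{10}+5bx^8+40b^2x^6=864|b|^5\left[\cosh\left(10\sqrt{\Omega_\Lambda}\,H_0t\right)+\mathrm{sgn}\,b\right].
\end{equation}
For $b<0$ the universe begins with $x\propto t^{1/3}$ and ends in a de Sitter phase. For $b>0$ it bounces at $x^2=3b$.

For $(j,k)=(2,1)$ we have $\Phi_{1/2}=(u-4)(u^2+2u+3)$. Taking $\Omega_\Lambda<0$ and $b>0$, the densities are $\Omega_k=2b|\Omega_\Lambda|$, $\Omega_{rad}=5b^2|\Omega_\Lambda|$ and $\Omega_s=12b^3|\Omega_\Lambda|$. The solution is
\begin{equation}
x^6(4b-x^2)=27b^4\sin^2\left(4\sqrt{|\Omega_\Lambda|}\,H_0t\right),
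\end{equation}
followed along the analytic branch on which $x^2$ rises from $0$ to $4b$ and returns to $0$. This is a quartic equation for $x^2$, so $a(t)$ can be written with radicals.

\subsection{Stiff matter, radiation, dust matter, curvature and dark energy}
\label{sec:five}

For $\gamma>\beta>0$ and $\Omega_\Lambda>0$, choose
\begin{equation}
\kappa=3(\gamma^2-\beta^2),\qquad m=2\beta^3,\qquad r=3\gamma^2(\gamma^2-\beta^2),\qquad s=\gamma^6 .
\end{equation}
All five density parameters are positive. The polynomial factorizes as $F=g^2q$, where $g=x^2-\beta x+\gamma^2$ and $q=x^2+2\beta x+\gamma^2$. Put $V_\pm=(x\pm\gamma)/\sqrt q$. Direct differentiation gives
\begin{equation}
\frac{x^2\,dx}{g\sqrt q}=\frac{dx}{\sqrt q}
-\frac{(\gamma-\beta)\,dV_-}{2\gamma-\beta+3\beta V_-^2}
-\frac{(\gamma+\beta)\,dV_+}{2\gamma+\beta-3\beta V_+^2}.
\end{equation}
Therefore, up to a constant fixed by $x(0)=0$,
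\begin{align}
\sqrt{\Omega_\Lambda}\,H_0t={}&\ln\left(x+\beta+\sqrt q\right)
-\frac{\gamma-\beta}{\sqrt{3\beta(2\gamma-\beta)}}\arctan\left(\sqrt{\frac{3\beta}{2\gamma-\beta}}\,V_-\right)\nonumber\\
&-\frac{\gamma+\beta}{\sqrt{3\beta(2\gamma+\beta)}}\,\mathrm{artanh}\left(\sqrt{\frac{3\beta}{2\gamma+\beta}}\,V_+\right).
\end{align}
This open universe starts in a stiff matter era and expands monotonically toward de Sitter space. In the limit $\gamma\to\beta$, radiation and curvature disappear.

\section{Conclusion}

For the flat model of Ref.~\cite{chavanis} with radiation restored, the problem of elementary solutions is completely solved. The four components together never give an elementary time, whatever their signs, and no flat model with stiff matter and radiation has an elementary scale factor. With curvature, stiff matter, radiation and dark energy have infinitely many elementary solutions, of which the dust-free solution of Ref.~\cite{chavanis} is the member $\ell=1/3$. These solutions, like that of Sec.~\ref{sec:five}, require relations among the densities, and we do not propose them as fits to observations.

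The curved classification is not complete. We have not treated closed universes containing both dust and radiation, nor curved models with $\Omega_\Lambda=0$. For curved models with repeated roots we have given only one family.

\appendix

\section{A generalization to any number of fluids}
\label{app:fluids}

Consider a positive cosmological constant and $\mathcal N\geq1$ fluids with positive densities and pressures $\alpha_i$ times their energy densities. The $\alpha_i>-1$ are distinct rational numbers. Negative spatial curvature counts as a fluid with $\alpha=-1/3$. After replacing $x$ by a suitable power and rescaling time, we have
\begin{equation}
dt=\omega=\frac{dx}{xy},\qquad y^2=h(x)=1+\sum_i\Omega_ix^{-n_i},
\end{equation}
where $\Omega_i>0$ and the $n_i$ are positive integers proportional to $1+\alpha_i$.

\medskip
\textbf{Theorem 4.} \emph{If $h$ has no repeated complex root, $t(x)$ is elementary if and only if $\mathcal N=1$, or $\mathcal N=2$ and the fluids can be ordered so that $\alpha_2=(\alpha_1-1)/2$.}

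\medskip
These cases are solved in Appendix A of Ref.~\cite{chavanis}, so only necessity needs proof. The form $\omega$ has only two poles, which are simple, lie above $x=\infty$, and have residues $\mp1$. By (L2), $\omega=df/(nf)$, and we normalize $f$ as in Eq.~(\ref{norm}). Then $f+1/f$ is a polynomial in $x$ of degree $n$. Let $P=\sum p_jx^j$ be its monic multiple. It satisfies $(xy\,d/dx)^2P=n^2P$, which gives
\begin{equation}
(n^2-j^2)\,p_j=\sum_i\Omega_i\,(j+n_i)\left(j+\frac{n_i}2\right)p_{j+n_i}
\label{rec}
\end{equation}
for every integer $j$. Here $p_j=0$ for $j<0$ and for $j>n$.

For $0\leq j<n$, all the factors multiplying the $p$'s in Eq.~(\ref{rec}) are positive. Descending from $p_n=1$, we find that every $p_j\geq0$, and that $p_{j+n_i}>0$ implies $p_j>0$ for $j\ge0$. Let $k$ be the least positive index with $p_k>0$. Then $k\leq n_i$ for every $i$.

Suppose that $\mathcal N\geq2$, and let $d>d'$ be the two largest exponents. Take $j=k-d<0$ in Eq.~(\ref{rec}). The left side vanishes, and only the term with $n_i=d$ survives on the right. Hence $k=d/2$, and all $n_i\geq d/2$.

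If $d'>d/2$, take $j=k-d'<0$. The left side again vanishes. The term with $n_i=d$ is nonnegative, since $j+d/2=d-d'>0$. The term with $n_i=d'$ is positive, since it contains $k(k-d'/2)p_k$. All the other terms vanish. This is a contradiction. Hence $d'=d/2$ and $\mathcal N=2$, which is the stated relation.

The solution of Sec.~\ref{sec:five} shows that the hypothesis on the roots cannot be dropped.

\section{The flat model with one repeated root}
\label{app:double}

We show that the flat model with $rs\neq0$ and $\deg D=1$ is not integrable. Suppose that it is.

\subsection{Reduction to an elliptic curve}

We rescale $x$ so that $D=x-1$. The conditions $F(1)=F'(1)=0$ give $m=2\varepsilon-2$, $r=-3\varepsilon$ and $s=1+\varepsilon$ for some $\varepsilon$. With $\Pi=x^2+x+1$, we have
\begin{equation}
\omega=\frac{x^2\,dx}{(x-1)w},\qquad w^2=\Pi^2+\varepsilon(2x+1).
\end{equation}
Here $\varepsilon\neq0,-1$ because $rs\ne0$, and $\varepsilon\neq1$ because $\deg D=1$. The substitution $X=2(w+\Pi)$, $Y=(2x+1)X+2\varepsilon$ identifies the curve with
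\begin{equation}
E:\quad Y^2=X^3-3X^2+4\varepsilon^2 .
\end{equation}
The two points at infinity become $O$ and $-P$, where $P=(0,2\varepsilon)$. The addition law gives $2P=(3,-2\varepsilon)$ and
\begin{equation}
X(3P)=\frac{16\varepsilon^2}9,\qquad X(4P)=\frac{81}{16\varepsilon^2}-3,\qquad
X(5P)=\left[\frac{64\varepsilon^3}{3(16\varepsilon^2-27)}\right]^2-\frac{16\varepsilon^2}9 .
\label{mult}
\end{equation}

If $\varepsilon\neq-3$, put $\rho=(9+3\varepsilon)^{-1/2}$. Above $x=1$, the form $\omega$ has simple poles with residues $\pm\rho$, at the points $X=6\pm2/\rho$, $Y=3X+2\varepsilon$. Their difference $Q$ satisfies
\begin{equation}
X(Q)=\rho^2\varepsilon(\varepsilon-9).
\end{equation}
By (L1), one of the following holds:
\begin{itemize}
\item[(1)] $\varepsilon=-3$ and $P$ is torsion. In this case the pole above $x=1$ has no residue.
\item[(2)] $\rho$ is irrational, and $P$ and $Q$ are both torsion.
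\item[(3)] $\rho$ is rational, and $nP=n\rho\,Q$ for some positive integer $n$ with $n\rho\in\mathbb Z$.
\end{itemize}

\subsection{The $2$-adic logarithm}

We embed the finitely generated field containing these numbers in $\overline{\mathbb Q}_2$. From now on $|\cdot|$ is the $2$-adic absolute value, with $|2|=1/2$. The elliptic logarithm $L$ is a homomorphism from $E(\overline{\mathbb Q}_2)$ to $\overline{\mathbb Q}_2$, so it vanishes on torsion points \cite[Chaps.~IV and VII]{silverman}. It satisfies
\begin{equation}
|L(X,Y)|=|X|^{-1/2}\quad\text{whenever}\quad|X|>M\equiv\max\left(1,|4\varepsilon^2|^{1/3}\right).
\label{size}
\end{equation}
To see this, rescale $X$ by a number of absolute value $M$, which makes the equation of $E$ integral. The invariant differential is an even integral power series in $z=-X/Y$. Its integral $L=z+\cdots$ has only odd denominators, so $|L|=|z|$ for $|z|<1$. Undoing the rescaling gives Eq.~(\ref{size}).

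If $|\varepsilon|\leq1$, then $|X(4P)|=16/|\varepsilon|^2>M$. If $|\varepsilon|>1$, then $|X(Q)|=|\varepsilon|>M$. Hence
\begin{equation}
|L(P)|=|\varepsilon|\quad(|\varepsilon|\leq1),\qquad\qquad|L(Q)|=|\varepsilon|^{-1/2}\quad(|\varepsilon|>1).
\label{two}
\end{equation}
These numbers are nonzero, which excludes cases (1) and (2).

\subsection{Rational $\rho$ with $|\rho|\neq1$}

In case (3) we have $L(P)=\rho L(Q)$, and $\varepsilon=1/(3\rho^2)-3$ is rational.

Suppose that $|\rho|\leq1/2$. Then $|\varepsilon|=|\rho|^{-2}$, and Eq.~(\ref{two}) gives $|\rho L(Q)|=1/|\varepsilon|$. If $|\varepsilon|\geq16$, then $|X(3P)|=|\varepsilon|^2/16>M$, so $|L(P)|=4/|\varepsilon|$. If $|\varepsilon|=4$, then $16\varepsilon^2-27\equiv6\pmod 8$. Equation (\ref{mult}) gives $|X(5P)|=4>M$, so $|L(P)|=1/2$. In both cases $|L(P)|\neq|\rho L(Q)|$.

Suppose that $|\rho|\geq2$. Then $|\varepsilon|=1$, $M=1$, $|L(P)|=1$ and $X(Q)=\varepsilon(1-36\rho^2)/3$. If $|\rho|\geq4$, then $|X(Q)|=|\rho|^2/4>1$, so $|\rho L(Q)|=2$. If $|\rho|=2$, then $6\rho$ is a unit and $|X(Q)|\leq1/8$. One of the numbers $Y(Q)\pm2\varepsilon$ has absolute value at least $1/4$. Unless $Q=\pm P$, one of the chords joining $Q$ to $\pm P$ therefore has a slope of absolute value at least $2$. For that sign, $|X(Q\pm P)|\geq4$ and $|L(Q\pm P)|\leq1/2$. Thus $|L(Q)|=1$, as is also true when $Q=\pm P$, and again $|\rho L(Q)|=2\neq|L(P)|$.

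\subsection{Rational $\rho$ with $|\rho|=1$}

Here $\varepsilon=(1-9\rho^2)/(3\rho^2)$ satisfies $0<|\varepsilon|\leq1/8$. By (L2), $\omega=df/(nf)$, where $f$ can be taken with algebraic coefficients and has zeros and poles only above $x=1$ and $x=\infty$.

Let $\zeta\in\overline{\mathbb Q}_2$ be a primitive cube root of unity. On the annulus $2^{-1/2}<|x-\zeta|<1$ we have $|\varepsilon(2x+1)/\Pi^2|<1/4$. The binomial series therefore defines an analytic branch of $w$ there, and
\begin{equation}
\omega=\sum_{k\geq0}\binom{-1/2}{k}\varepsilon^k\,\frac{x^2(2x+1)^k}{(x-1)\Pi^{2k+1}}\,dx .
\label{series}
\end{equation}
On this annulus $f$ is analytic and has no zeros, so the coefficient of $dx/(x-\zeta)$ in $df/f$ is an integer. The corresponding coefficient $\mathcal R$ in $\omega$ must be rational.

Let $R_k$ be the residue at $\zeta$ of the fraction in the $k$th term of Eq.~(\ref{series}). Since $\zeta-1$ and $\zeta-\zeta^2$ are units, $R_k\in\mathbb Z_2[\zeta]$. Clearly $R_0=1/3$. For $k=1$, the fraction is $x^2(2x^3-3x^2+1)/(x^3-1)^3$, and the local variable $x^3$ gives $R_1=\zeta^2/9$. Finally $|\binom{-1/2}{k}|\leq2^{2k-1}$ for $k\geq1$, so each term with $k\geq2$ has absolute value at most $|\varepsilon|$. Hence
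\begin{equation}
\mathcal R=\frac13-\frac{\varepsilon\zeta^2}{18}+\delta,\qquad\delta\in\mathbb Q_2(\zeta),\quad|\delta|\leq|\varepsilon| .
\end{equation}
The automorphism $\zeta\to\zeta^2$ of $\mathbb Q_2(\zeta)$ changes $\mathcal R$ by a number of absolute value $2|\varepsilon|\neq0$. So $\mathcal R$ is not rational. This contradiction excludes the last case.

\end{document}
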